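\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}
\newenvironment{proof}{\noindent{\em\textbf{Proof}}}{\hfill$\Box$\medskip}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Variance Estimation for Design-Based Functional Principal Components
under Second Order Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linearization variance estimators for the mean, eigenvalues and
eigenfunctions of a population of $N$ curves observed through a sample of size
$n$. Their consistency was obtained by Cardot, Chaouch, Goga and Labru\`ere under
conditions on fourth order inclusion probabilities and, for eigenfunctions, with
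a covariance operator of bounded rank. We prove that neither hypothesis is needed,
and we improve the error from $o_p(n^{-1})$ to $O_p(n^{-3/2})$. For arbitrary
sampling fractions, the worst relative error of the Horvitz-Thompson variance
estimator under second order conditions is of exact order $\min(1,\sqrt N/n)$, so
that consistency can fail when $n=O(\sqrt N)$. A spectral modification of this
estimator has relative error of order $n^{-1/2}$ for every sampling fraction. The
number $q$ of components may also grow. For polynomially decreasing eigenvalues the
admissible range is $q\log q=o(\sqrt n)$, and we show that it cannot be enlarged.
\end{abstract}

\section{Introduction and notations}

Large collections of curves, such as those recorded by electricity meters, are
often too costly to analyse in full, and survey sampling makes it possible to work
with a random subset of them. Functional Principal Components Analysis (FPCA) was
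developed in this setting by Cardot, Chaouch, Goga and Labru\`ere (2010), hereafter
CCGL. They estimate the mean and the covariance operator with Horvitz-Thompson (HT)
weights and linearize the eigenelements with the influence function of Deville
(1999). Their main result (Proposition 3.4 in the arXiv version) states that the
resulting variance estimators have an error $o_p(1/n)$. It rests on five hypotheses:
bounded curves (A1), a positive limiting sampling fraction (A2), bounds on first and
second order inclusion probabilities (A3), a central limit theorem (A4), and
conditions on inclusion probabilities of orders three and four (A5). For
eigenfunctions, the rank of the covariance operator and the number $q$ of components
must also stay bounded. CCGL suggest that both could be allowed to grow, and leave
the admissible rate open.

Conditions like (A5) appear in Breidt and Opsomer (2000) and have remained the
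standard route to the consistency of HT variance estimators; see Cardot and
Josserand (2011) for curves, and Dagdoug and Haziza (2026) for a recent instance.
They have to be checked for each design, as Boistard \textit{et al.} (2012) did for
rejective sampling. Chen (2026) has shown that first and second order inclusion
probabilities do not determine the limit law of the HT estimator. On the spectral
side, components of growing index are well understood for independent observations
(Mas and Ruymgaart, 2015, Wahl, 2019, Jirak and Wahl, 2023, 2024). In particular,
Jirak and Wahl (2023) identify a quantity $r_j$, the relative rank, such that first
order expansions hold when $r_j=o(\sqrt n)$ and may break down otherwise. These
works do not deal with design-based variance estimators.

We show in this work that second order information on the design is enough for
variance estimation, and we determine how far it goes. First, the theorem of CCGL
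holds under (A1)--(A3) alone, whatever the rank, with the error $O_p(n^{-3/2})$. As
far as we know, the redundancy of fourth order conditions is new even for the total
of a real variable. Second, when (A2) is dropped, the HT variance estimator is
consistent for all designs satisfying the second order conditions if and only if
$n/\sqrt N\to\infty$. We give a modified estimator which needs no such restriction.
Third, the variance estimators of the $j$th eigenelements are consistent as long as
$r_j=o(\sqrt n)$. For polynomially decreasing eigenvalues this range is optimal,
which answers the question of CCGL.

Several ideas are borrowed. The weighting of the perturbation by the square root of
the reduced resolvent is that of Wahl (2019), and the use of a rank one perturbation
to reach the critical range comes from Jirak and Wahl (2023). The modified estimator
relies on the low rank approximation of bounded matrices, in the spirit of Frieze
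and Kannan (1999). One of our counterexamples is built on the linear hash functions
of Carter and Wegman (1979); finite geometry is used for a related purpose by Chen
(2026).

Section 2 describes the framework and the estimators. Section 3 gives the upper
bounds, and Section 4 shows that they are sharp. All proofs are in the Appendix.
Throughout, $H=L^2[0,1]$ and $a\otimes b$ is the operator $u\mapsto\la a,u\ra b$,
which is the ordinary product when $a$ and $b$ are real. The trace, Hilbert-Schmidt
and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. For a
family $f=(f_k)$ indexed by $U=\{1,\dots,N\}$ with values in a Hilbert space, we put
\[
\M[f]=\frac1N\sum_{k\in U}f_k,\qquad |f|_r=\big(\M[\|f\|^r]\big)^{1/r}.
\]
Products of families are taken termwise.

\section{Survey framework and PCA}

\subsection{FPCA of a finite population}

Each unit $k\in U$ carries a non random curve $Y_k\in H$. Let $\mu=\M[Y]$,
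$X_k=Y_k-\mu$ and $\Gamma=\M[X\otimes X]$. We write
$\lambda_1\ge\lambda_2\ge\dots\ge0$ for the eigenvalues of $\Gamma$ and
$v_1,v_2,\dots$ for orthonormal eigenfunctions. Suppose that $\lambda_j$ is positive
and simple. Its gap is $g_j=\min(\lambda_{j-1}-\lambda_j,\lambda_j-\lambda_{j+1})$,
with $\lambda_0=\infty$. The reduced resolvent $S_j$ is the inverse of
$\lambda_j-\Gamma$ on $v_j^\perp$, extended by $S_jv_j=0$. We also need
\[
W_j=|S_j|^{1/2}+g_j^{-1/2}\,v_j\otimes v_j,\qquad
r_j=\frac{\lambda_j}{g_j}+\sum_{l\ne j}\frac{\lambda_l}{|\lambda_j-\lambda_l|},\qquad
\sigma_j^2=\sum_{l\ne j}\frac{\lambda_j\lambda_l}{(\lambda_j-\lambda_l)^2}.
\]

\subsection{The Horvitz-Thompson estimator and two estimators of its variance}

A sample $s\subset U$ of size, or expected size, $n$ is drawn according to a design
$p$, with inclusion probabilities $\pi_k$ and $\pi_{kl}$, where $\pi_{kk}=\pi_k$. Let
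\[
\Delta_{kl}=\pi_{kl}-\pi_k\pi_l,\qquad w_k=\mathbf 1_{\{k\in s\}}/\pi_k,\qquad
\alpha_k=w_k-1,\qquad \bar w=\M[w].
\]
The HT estimator of $\M[z]$ is $\M[wz]$. Its variance and the HT variance estimator are
\[
V(z)=\frac1{N^2}\sum_{k,l\in U}\frac{\Delta_{kl}}{\pi_k\pi_l}\,z_k\otimes z_l,\qquad
\wh V(z)=\frac1{N^2}\sum_{k,l\in s}\frac{\Delta_{kl}}{\pi_{kl}\pi_k\pi_l}\,z_k\otimes z_l .
\]
To define a second estimator, consider the symmetric matrix with entries
$K_{kl}=n\Delta_{kl}/(\pi_k\pi_l)$ for $k\ne l$ and $K_{kk}=0$. Write its spectral
decomposition as $K_{kl}=\sum_i\kappa_i\phi_i(k)\phi_i(l)$, where the $\phi_i$ are
orthonormal for the inner product $\M[\phi\phi']$. With
$I=\{i:|\kappa_i|>n^{-1/2}\}$, we set
\[
\wt V(z)=\frac1{N^2}\sum_{k\in s}\frac{1-\pi_k}{\pi_k^2}\,z_k\otimes z_k
+\frac1n\sum_{i\in I}\kappa_i\,\M[w\phi_iz]\otimes\M[w\phi_iz].
\]
This estimator uses only the sampled values of $z$, but it requires the whole matrix
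$(\pi_{kl})$.

\medskip\noindent\textbf{Example.} \textit{For simple random sampling without
replacement (SRSWOR), $K_{kl}=-(N-n)/(N-1)$ when $k\neq l$, and only the constant
eigenvector can be retained. If $\M[wz]=0$, then}
\begin{equation}\label{srs}
n\wt V(z)=(n-1)\wh V(z)=(1-n/N)\,\M[w\,z\otimes z].
\end{equation}

\subsection{Substitution estimators and linearized variables}

As in CCGL, let $\wh\mu=\M[wY]/\bar w$, $\wh X_k=Y_k-\wh\mu$ and
$\wh\Gamma=\M[w\wh X\otimes\wh X]/\bar w$. Let $\wh\lambda_j$, $\wh v_j$ and $\wh S_j$
be the eigenelements and the reduced resolvent of $\wh\Gamma$, with
$\la\wh v_j,v_j\ra\ge0$. For a parameter $\theta$, the linearized variable $z$
(multiplied by $N$), its estimator $\wh z$ and a scale $c_\theta$ are as follows:
\[
\begin{array}{c|ccc}
\theta & z_k & \bar w\,\wh z_k & c_\theta\\ \hline
\mu & X_k & \wh X_k & |X|_{4\gamma}\rule{0pt}{14pt}\\
\lambda_j & \la X_k,v_j\ra^2-\lambda_j & \la\wh X_k,\wh v_j\ra^2-\wh\lambda_j & a_j^2\\
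v_j & \la X_k,v_j\ra S_jX_k & \la\wh X_k,\wh v_j\ra\wh S_j\wh X_k & a_jb_j
\end{array}
\]
Here $\gamma\in[1,2]$ is a fixed exponent and
\[
a_j=|\la X,v_j\ra|_{4\gamma},\qquad b_j=|S_jX|_{4\gamma},\qquad
\rho_j=|W_jX|_{4\gamma}^2 .
\]
The asymptotic variance of $\wh\theta$ in CCGL is $V(z)$, and their variance
estimator is $\wh V(\wh z)$. The linearization remainder is
\[
R_\theta=\wh\theta-\theta-\M[\alpha z].
\]
The error of an undefined estimator (empty sample, or $\wh S_j$ when $\wh\lambda_j$
is multiple) is counted as infinite. Statements about $\theta$ are void if
$c_\theta=0$.

\section{Asymptotic properties}

Our only hypothesis on the design is the following.
\begin{itemize}
\item[\textbf{(H1)}] For some $D\ge1$ with $n\ge2D$, we have $\pi_k\ge n/(DN)$ and
$|\Delta_{kl}|\le D\pi_k\pi_l/n$ for all $k\ne l$.
\end{itemize}
Hypotheses (A2) and (A3) of CCGL ask that $n/N$ have a limit in $(0,1)$, that $\pi_k$
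and $\pi_{kl}$ be bounded away from zero, and that $n\max_{k\ne l}|\Delta_{kl}|$ be
bounded. They imply (H1) for large $N$. Unlike them, (H1) allows $n/N$ to tend to
zero at any speed. The letter $C$ denotes constants that depend only on $D$, unless
stated otherwise.

\subsection{Variance estimation for linear statistics}

\begin{prop}\label{linear}
Under (H1), for every non random family $z$ with values in a Hilbert space,
\begin{align*}
nE_p\|\wh V(z)-V(z)\|_2&\le C\Big(n^{1/\gamma-1}+\frac{\sqrt N}{n}\Big)|z|_{2\gamma}^2,\\
nE_p\|\wt V(z)-V(z)\|_2&\le C\,n^{1/\gamma-1}\,|z|_{2\gamma}^2 .
\end{align*}
\end{prop}

The off-diagonal part of $\wh V(z)$ is quadratic in the sampling indicators, and
fourth order conditions arise when one computes its variance. We bound its first
absolute moment instead, by viewing it as an average of linear statistics.

\subsection{Linearization and variance estimation for the FPCA}

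The estimator $\wh S_j$ need not have moments, so we measure a nonnegative error $Z$
by $\cE(Z)=E_p\min(1,Z)$. If $\cE(Z)=O(u_n)$ and $u_n\to0$, then $Z=O_p(u_n)$. Our
main result holds for every finite population.

\begin{prop}\label{main}
Assume (H1). Let $\theta=\mu$ and $\rho=1$, or let $\theta\in\{\lambda_j,v_j\}$ and
$\rho=\rho_j$, where $\lambda_j$ is positive and simple. Then
\begin{align}
\cE\big(\sqrt n\,\|R_\theta\|/c_\theta\big)&\le C\,\frac{\rho}{\sqrt n},\label{m1}\\
\cE\big(n\|\wh V(\wh z)-V(z)\|_2/c_\theta^2\big)&\le
C\Big(\frac{\rho}{\sqrt n}+n^{1/\gamma-1}+\frac{\sqrt N}{n}\Big),\label{m2}\\
\cE\big(n\|\wt V(\wh z)-V(z)\|_2/c_\theta^2\big)&\le
C\Big(\frac{\rho}{\sqrt n}+n^{1/\gamma-1}\Big).\label{m3}
\end{align}
The last two bounds also hold with $|\mathrm{tr}(\cdot)|$ in place of $\|\cdot\|_2$.
\end{prop}

Let us first return to the setting of CCGL, where designs have fixed size and (A1)
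means that $\sup_k\|Y_k\|$ is bounded. We assume that $g_j$ stays away from zero,
which is how distinctness of the eigenvalues is used in their proofs.

\begin{prop}\label{ccgl}
Assume (A1), (A2), (A3) and $\liminf_Ng_j>0$. Then, for
$\theta\in\{\mu,\lambda_j,v_j\}$,
\[
\|R_\theta\|=O_p(n^{-1}),\qquad \|\wh V(\wh z)-V(z)\|_2=O_p(n^{-3/2}).
\]
For $\theta\in\{\mu,\lambda_j\}$ we also have
$E_p\|\wh V(\wh z)-V(z)\|_2=O(n^{-3/2})$.
\end{prop}

Thus (A4), (A5) and the bounded rank can all be removed, with a gain of a factor
$\sqrt n$.

\subsection{A growing number of components}

To express the bounds in terms of the spectrum, we use a moment condition on the
standardized scores.
\begin{itemize}
\item[\textbf{(H2)}] $|\la X,v_l\ra|_{4\gamma}\le B\sqrt{\lambda_l}$ for all $l$.
\end{itemize}

\begin{prop}\label{growing}
Consider a sequence of populations and designs with $n\to\infty$, satisfying (H1) and
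(H2) with fixed $D$, $B$ and $\gamma>1$. Let $q=q_N$ be such that
$\lambda_1,\dots,\lambda_q$ are positive and simple and
$\max_{j\le q}r_j=o(\sqrt n)$. Then, for every sequence $j=j_N\le q$,
\[
\|R_\theta\|=o_p(\tau_\theta/\sqrt n),\qquad
\|\wt V(\wh z)-V(z)\|_2=o_p(\tau_\theta^2/n),
\]
where $\tau_\theta=\lambda_j$ if $\theta=\lambda_j$ and $\tau_\theta=\sigma_j$ if
$\theta=v_j$. The same holds for $\wh V$ if $n/\sqrt N\to\infty$.
\end{prop}

These are the natural scales. With
$\xi_{kl}=\la X_k,v_l\ra/\sqrt{\lambda_l}$, the linearized variable of $v_j$
satisfies, under SRSWOR,
\[
n\,\mathrm{tr}\,V(z)=\frac{N-n}{N-1}\sum_{l\ne j,\ \lambda_l>0}
\frac{\lambda_j\lambda_l}{(\lambda_j-\lambda_l)^2}\,\M[\xi_{\cdot j}^2\xi_{\cdot l}^2].
\]

\noindent\textbf{Example.} \textit{Let $\Gamma$ have any rank $d>q$. Suppose that
$\lambda_l=l^{-\beta}$ for $l\le d$, with $\beta>1$. For $j/2\le l\le2j$, the ratio
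$|\lambda_j-\lambda_l|/\lambda_j$ is of order $|l-j|/j$, and the other indices
contribute $O(j)$ to $r_j$ and $\sigma_j^2$. Hence $r_j\asymp j\log(j+1)$ and
$\sigma_j\asymp j$ for $j\le q$, and the condition is $q\log q=o(\sqrt n)$. If
$\lambda_l=e^{-\beta l}$ with $\beta>0$, then $r_j\asymp j$ and $\sigma_j\asymp1$, and
the condition is $q=o(\sqrt n)$.}

\medskip
Suppose that a one dimensional projection of $\M[\alpha z]$ satisfies a central limit
theorem, with a variance of order $\tau_\theta^2/n$. Proposition \ref{growing} and
Slutsky's lemma then justify the usual confidence interval. By the example of Chen
(2026), such a limit theorem does not follow from (H1).

\section{Sharpness of the results}

We first show that the term $\sqrt N/n$ in (\ref{m2}) is exact, whatever the relative
sizes of the sample and of the population.

\begin{prop}\label{lowHT}
Let $n\ge4$ and $N\ge2n$ be powers of two. There is a design of fixed size $n$, with
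$\pi_k=n/N$ and $\Delta_{kl}\le0$ for $k\ne l$, which satisfies (H1) with $D=2$ and has
the following property. For each $\theta\in\{\mu,\lambda_1,v_1\}$ there is a
population with $\|Y_k\|\le3$ and nonzero eigenvalues $4$ and $1$ such that
\[
\cE\big(n\|\wh V(\wh z)-V(z)\|_2\big)\ge c\,\min(1,\sqrt N/n),
\]
where $c>0$ is an absolute constant.
\end{prop}

For these populations $\rho$ and $c_\theta$ are of order one, and we may take
$\gamma=2$. The HT variance estimator is therefore inconsistent when $n=O(\sqrt N)$,
while the relative error of $\wt V$ is $O_p(n^{-1/2})$ by (\ref{m3}). When $n\asymp N$,
the rate $n^{-3/2}$ of Proposition \ref{ccgl} is attained.

We now turn to the range of indices.

\begin{prop}\label{lowrank}
Let $G$, $n$ and $N$ be powers of two with $G^2\le n\le N/2$. Let $1<j<d<G/4$, and let
$\lambda_1>\dots>\lambda_d>0$ be arbitrary. There are a population with these nonzero
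eigenvalues and $|\xi_{kl}|\le\sqrt2$, and a design of fixed size $n$ with the same
$\pi_k$ and $\pi_{kl}$ as SRSWOR, such that the following statements hold.
\begin{itemize}
\item[(a)] With probability at least $G^2/(16n)$,
$\displaystyle |R_{\lambda_j}|\ge\frac{\lambda_j}{4G}\min\Big(1,\frac{r_j}{G}\Big)$.
\item[(b)] If $r_j>2G$ then, with probability at least $G^2/(16n)$, we have
$\la\wh v_j,v_j\ra=0$ and, for $\theta=v_j$,
\[
n\|\wh V(\wh z)-V(z)\|_2\ge\frac14\min_{l=j\pm1}
\frac{\lambda_j\lambda_l}{(\lambda_j-\lambda_l)^2}.
\]
The same inequality holds for $\wt V$.
\end{itemize}
\end{prop}

Let $n$ be a power of four. With $G=\sqrt n$, part (a) shows that (\ref{m1}) is attained
up to a constant for every spectrum of rank less than $\sqrt n/4$. For these spectra,
$r_j=o(\sqrt n)$ is thus necessary and sufficient for the linearization to hold under
(H1) and (H2). This covers the range $q=o(\sqrt n)$ found for exponential decay.

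Now let $\lambda_l=l^{-\beta}$ and suppose that $q\log q\ge c\sqrt n$ for some $c>0$.
Choose $j\le q$ with $j\log j\asymp\sqrt n$, and a rank $d$ with $j<d=o(\sqrt n)$. Let
$G$ be the largest power of two with $G\le\sqrt n$ and $2G<r_j$, so that
$G\asymp\sqrt n$. By (b), with a probability bounded away from zero, $\wh v_j$ is
orthogonal to $v_j$ and both variance estimators have an error of order at least
$\sigma_j^2/n$. The condition $q\log q=o(\sqrt n)$ therefore cannot be weakened, not
even by removing the logarithm, and this remains true for bounded scores and $N=2n$.

\medskip\noindent\textbf{Remark.} \textit{The upper bounds hold for all ranks, whereas
Proposition \ref{lowrank} uses ranks below $\sqrt n/4$. We do not claim that
$r_j=o(\sqrt n)$ is necessary for each spectrum of larger rank, or for each particular
design. Note also that Proposition \ref{growing} is uniform in $j\le q$ but does not
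bound the maximum of the $q$ errors.}

\section*{Appendix: proofs}

\begin{lem}\label{basic}
Under (H1), every non random family $f$ with values in a Hilbert space satisfies
\[
E_p\|\M[\alpha f]\|^2\le\frac{2D}{n}|f|_2^2,\qquad
E_p\|\M[\alpha f]\|\le Cn^{1/\gamma-1}|f|_\gamma .
\]
\end{lem}

\begin{proof}.
We have $E_p\alpha_k^2\le DN/n$ and $|E_p\alpha_k\alpha_l|\le D/n$ for $k\ne l$.
Expanding the square gives the bound $D(|f|_2^2+|f|_1^2)/n$, hence the first claim.
For the second one, let $|f|_\gamma=1$ and write $f=f'+f''$, where
$f'_k=f_k\mathbf 1_{\{\|f_k\|\le n^{1/\gamma}\}}$. Then $|f'|_2^2\le n^{2/\gamma-1}$ and
$|f''|_1\le n^{1/\gamma-1}$. Apply the first claim to $f'$ and the inequality
$E_p|\alpha_k|\le2$ to $f''$.
\end{proof}

\begin{proof} of Proposition \ref{linear}.\\
For a symmetric matrix $F$ and families $f,g$, put $(Fg)_k=N^{-1}\sum_lF_{kl}g_l$ and
\[
Q_F(f,g)=\frac1{N^2}\sum_{k,l\in U}F_{kl}\,f_k\otimes g_l=\M[f\otimes Fg].
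\]
Then $\|Q_F(f,g)\|_1=\|Q_F(g,f)\|_1\le|f|_2|Fg|_2$. Suppose that
$N^{-1}\sum_kF_{kl}^2\le4D^2$ for all $l$. Lemma \ref{basic}, applied for each $k$ to
the family $(F_{kl}z_l)_l$, gives $E_p|F(\alpha z)|_2^2\le8D^3|z|_2^2/n$. By the
Cauchy-Schwarz inequality, any family $f$, which may depend on the sample, satisfies
\begin{equation}\label{key}
E_p\|Q_F(f,\alpha z)\|_1\le Cn^{-1/2}\big(E_p|f|_2^2\big)^{1/2}|z|_2 .
\end{equation}
Define
\[
\eta_k=\frac{n(1-\pi_k)}{N\pi_k}\in[0,D],\qquad
K'_{kl}=\frac{K_{kl}}{1+K_{kl}/n},\qquad
K^\circ_{kl}=\sum_{i\in I}\kappa_i\phi_i(k)\phi_i(l).
\]
Since $K'_{kl}=n\Delta_{kl}/\pi_{kl}$ for $k\ne l$, we have
\begin{equation}\label{forms}
\begin{aligned}
nV(z)&=\M[\eta\,z\otimes z]+Q_K(z,z),\\
n\wh V(z)&=\M[w\eta\,z\otimes z]+Q_{K'}(wz,wz),\\
n\wt V(z)&=\M[w\eta\,z\otimes z]+Q_{K^\circ}(wz,wz).
\end{aligned}
\end{equation}
The first terms differ by $\M[\alpha\eta\,z\otimes z]$. By Lemma \ref{basic}, its
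Hilbert-Schmidt norm and the absolute value of its trace have expectation at most
$Cn^{1/\gamma-1}|z|_{2\gamma}^2$. We bound the second terms in trace norm.

Consider $\wh V$. By (H1), $|K_{kl}|\le D$, $|K'_{kl}|\le2D$ and
$|K'_{kl}-K_{kl}|\le2D^2/n$. Write
\[
Q_{K'}(wz,wz)-Q_K(z,z)=Q_{K'-K}(z,z)+Q_{K'}(\alpha z,z)+Q_{K'}(wz,\alpha z).
\]
The first term on the right has norm at most $2D^2|z|_2^2/n$. We apply (\ref{key}) to
the other two, using $E_p|wz|_2^2\le DN|z|_2^2/n$ and $n\le N$. The expected norm of the
sum is at most $C\sqrt N|z|_2^2/n$.

Consider now $\wt V$. Orthonormality of the $\phi_i$ gives, for every $l$,
\begin{equation}\label{rows}
\frac1N\sum_k(K^\circ_{kl})^2=\sum_{i\in I}\kappa_i^2\phi_i(l)^2
\le\frac1N\sum_kK_{kl}^2\le D^2 .
\end{equation}
Let $\psi_k=(|\kappa_i|^{1/2}\phi_i(k))_{i\in I}\in\mathbb R^I$. By (\ref{rows}) and the
definition of $I$, $\|\psi_k\|^2\le D^2\sqrt n$. Moreover,
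\begin{equation}\label{psi}
\|Q_{K^\circ}(f,g)\|_1\le\sum_{i\in I}|\kappa_i|\,\|\M[\phi_if]\|\,\|\M[\phi_ig]\|
\le\|\M[\psi\otimes f]\|_2\,\|\M[\psi\otimes g]\|_2 .
\end{equation}
Write
\[
Q_{K^\circ}(wz,wz)-Q_K(z,z)=Q_{K^\circ-K}(z,z)+Q_{K^\circ}(z,\alpha z)
+Q_{K^\circ}(\alpha z,z)+Q_{K^\circ}(\alpha z,\alpha z).
\]
The first term has norm at most $n^{-1/2}|z|_2^2$, because the discarded $\kappa_i$
satisfy $|\kappa_i|\le n^{-1/2}$. By (\ref{key}) and (\ref{rows}), the next two have
expected norm at most $Cn^{-1/2}|z|_2^2$. By (\ref{psi}) and Lemma \ref{basic}, the last
one has expected norm at most
$E_p\|\M[\alpha\,\psi\otimes z]\|_2^2\le2D^3n^{-1/2}|z|_2^2$. Since
$n^{-1/2}\le n^{1/\gamma-1}$, the result follows.
\end{proof}

The next lemma allows us to replace $z$ by $\wh z$. We write
$|f|_w^2=\M[w\|f\|^2]$.

\begin{lem}\label{lip}
Under (H1) there is a random variable $L$ with $E_pL^2\le C$ such that, for every
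sample and all families $f,g$,
\[
n\|\wh V(f)-\wh V(g)\|_1\le L\,|f-g|_w\big(|f|_w+|g|_w\big).
\]
The same statement holds for $\wt V$.
\end{lem}

\begin{proof}.
By (\ref{forms}), each estimator multiplied by $n$ is the quadratic form of a bilinear
map. It suffices to bound this map at $(f,g)$ by $L|f|_w|g|_w$. For $\wh V$ we can take
$L=D+2D\bar w$, because $\M[w\|f\|]\le\bar w^{1/2}|f|_w$, and $E_p\bar w^2\le C$ by Lemma
\ref{basic}. For $\wt V$, the Cauchy-Schwarz inequality applied to each coordinate of
$f$ gives
\[
\|\M[w\,\psi\otimes f]\|_2^2\le\|\M[w\,\psi\otimes\psi]\|_\infty\,|f|_w^2 .
\]
By (\ref{psi}) we can take $L=D+\|\M[w\,\psi\otimes\psi]\|_\infty$. Finally,
$\|\M[\psi\otimes\psi]\|_\infty\le\max_i|\kappa_i|\le D$, and Lemma \ref{basic} gives
$E_p\|\M[\alpha\,\psi\otimes\psi]\|_2^2\le2D\max_k\|\psi_k\|^4/n\le2D^5$.
\end{proof}

\begin{proof} of Proposition \ref{main}.\\
We begin with the eigenelements and drop the index $j$. Since
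$\|W\|_\infty=g^{-1/2}$, we have
\begin{equation}\label{scales}
\lambda\le a^2\le g\rho,\qquad b^2\le\rho/g,\qquad ab\le\rho,\qquad\rho\ge1 .
\end{equation}
If $b=0$, only the eigenvalue is concerned, and we replace $b$ by $(\rho/g)^{1/2}$ in
what follows.

\medskip\noindent\textit{Step 1: normalization.}
Define $A:H\to\mathbb R\oplus H\oplus H$ by
\[
Ay=\big(\la y,v\ra/a,\ Sy/b,\ Wy/\sqrt\rho\,\big),
\]
and let $x_k=AX_k$. Minkowski's inequality gives $|x|_{4\gamma}\le\sqrt3$. Put
\[
\Lambda=\M[\alpha(X\otimes X-\Gamma)],\qquad
\epsilon^2=\M[\alpha]^2+\|\M[\alpha x]\|^2+\|A\Lambda A^*\|_2^2 .
\]
By Lemma \ref{basic}, $E_p\epsilon^2\le C/n$. The event
$\Omega=\{\rho\epsilon\le1/16\}$ therefore satisfies
$\Pr(\Omega^c)\le C\rho/\sqrt n$. We work on $\Omega$ and set
$\delta=2\rho\epsilon\le1/8$. Let $m=\wh\mu-\mu$ and $\Xi=\wh\Gamma-\Gamma$. The
identities $m=\M[\alpha X]/\bar w$ and $\Xi=\Lambda/\bar w-m\otimes m$, together with
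$|\bar w-1|\le\epsilon\le1/16$, give
\begin{equation}\label{norms}
\|Am\|\le2\epsilon,\qquad\|A\Xi A^*\|_\infty\le2\epsilon,\qquad
\|A(\Xi-\Lambda)A^*\|_\infty\le6\epsilon^2 .
\end{equation}
In particular, $\|W\Xi W\|_\infty\le\delta$,
$\|S\Xi W\|_\infty\le2b\sqrt\rho\,\epsilon$ and $\|A\Xi v\|\le2a\epsilon$.

\medskip\noindent\textit{Step 2: linearization.}
We have $-\delta W^{-2}\le\Xi\le\delta W^{-2}$, where
$W^{-2}=|\lambda-\Gamma|+g\,v\otimes v$. Hence the quadratic form of $\wh\Gamma$ is at
least $\lambda-\delta g$ on the unit sphere of the span of $v_1,\dots,v_j$. It is at most
$\lambda+\delta g$ on unit vectors orthogonal to $v_1,\dots,v_{j-1}$. By the min-max
principle, $|\wh\lambda-\lambda|\le\delta g$ (this is Lemma 2 in Wahl, 2019).

Let $P$ and $\wh P$ be the orthogonal projections onto $v^\perp$ and $\wh v^\perp$. On
$v^\perp$,
\[
WP(\wh\lambda-\wh\Gamma)PW=\mathrm{sign}(S)+(\wh\lambda-\lambda)|S|-PW\Xi WP .
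\]
The right side is a unitary operator plus a term of norm at most $2\delta\le1/4$. Thus
$P(\wh\lambda-\wh\Gamma)P$ has an inverse $T$ on $v^\perp$. We extend it by $Tv=0$, and we
have
\begin{equation}\label{T}
\|W^{-1}Ty\|\le2\|Wy\|,\qquad\|T\|_\infty\le2/g .
\end{equation}
Applying $S$ to $P(\wh\lambda-\Gamma-\Xi)Ty=Py$ gives
$Ty-Sy=S\Xi Ty-(\wh\lambda-\lambda)STy$. The first term on the right has norm at most
$4b\sqrt\rho\,\epsilon\|Wy\|\le2b\delta\|Ay\|$. The second has norm at most
$\delta\|Ty\|\le\delta\|Ty-Sy\|+b\delta\|Ay\|$. It follows that
\begin{equation}\label{TS}
\|Ty-Sy\|\le4b\delta\|Ay\|\qquad\text{for all }y\in H .
\end{equation}

Since $T$ exists, no eigenvector of $\wh\Gamma$ for $\wh\lambda$ is orthogonal to $v$.
Hence $\wh\lambda$ is simple and $\wh v=\omega(v+h)$, with $h\perp v$ and
$\omega=(1+\|h\|^2)^{-1/2}$. Projecting the eigenvalue equation onto $v^\perp$ and onto
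$v$, we obtain
\[
h=T\Xi v,\qquad\wh\lambda-\lambda=\la\Xi v,v\ra+\la\Xi v,h\ra .
\]
By (\ref{TS}) and (\ref{scales}),
\[
\|h-S\Xi v\|\le8ab\delta\epsilon,\qquad\|h\|\le3ab\epsilon\le2\delta .
\]
By (\ref{T}), $\|W^{-1}h\|\le4a\sqrt\rho\,\epsilon$, so that
\begin{equation}\label{yh}
|\la y,h\ra|\le2a\delta\|Ay\|\qquad\text{for all }y\in H .
\end{equation}
In particular, $|\la\Xi v,h\ra|\le4a^2\delta\epsilon$ and
$|\wh\lambda-\lambda|\le3a^2\epsilon$. Moreover,
$\|\wh v-v-h\|\le\|h\|^2/2\le3ab\delta\epsilon$. The linear term $\M[\alpha z]$ equals
$\la\Lambda v,v\ra$ for $\theta=\lambda$ and $S\Lambda v$ for $\theta=v$. Using the last
inequality in (\ref{norms}) to replace $\Xi$ by $\Lambda$, we conclude that
\begin{equation}\label{rem}
\|R_\theta\|\le Cc_\theta\,\rho\epsilon^2\qquad\text{on }\Omega .
\end{equation}

\medskip\noindent\textit{Step 3: the estimated linearized variables.}
Let $t_k=1+\|x_k\|$. Then $\|A\wh X_k\|\le t_k$ and $\|Am\|\le\delta$. From the identity
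\[
\la\wh X_k,\wh v\ra-\la X_k,v\ra=(\omega-1)\la\wh X_k,v\ra+\omega\la\wh X_k,h\ra-\la m,v\ra,
\]
the bound $1-\omega\le\|h\|^2/2\le\delta$ and (\ref{yh}), we get
\begin{equation}\label{score}
|\la\wh X_k,\wh v\ra-\la X_k,v\ra|\le4a\delta t_k,\qquad
|\la\wh X_k,\wh v\ra|\le2at_k .
\end{equation}

We next express $\wh S$ through $T$. The operator $J=\wh\lambda-\wh\Gamma$ satisfies
$TJy=y$ for $y\in v^\perp$, and $J\wh v=0$. As $H=v^\perp+\mathbb R\wh v$, this gives
$JTJ=J$. Multiplying on both sides by $\wh S$, and using $\wh SJ=J\wh S=\wh P$, we obtain
\[
\wh S=\wh PT\wh P .
\]
Let $y_k=T\wh P\wh X_k=T\wh X_k-\omega\la\wh X_k,\wh v\ra Th$. By (\ref{TS}), (\ref{T}),
(\ref{score}) and $a^2/g\le\rho$,
\[
\|y_k-SX_k\|\le4b\delta t_k+b\delta+2at_k\cdot\frac2g\cdot3ab\epsilon\le11b\delta t_k .
\]
Thus $\|y_k\|\le3bt_k$. Since $y_k\perp v$, we also have
$\|\wh Py_k-y_k\|\le\|y_k\|\,\|h\|\le6b\delta t_k$. Therefore
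$\|\wh S\wh X_k-SX_k\|\le17b\delta t_k$. We combine this with (\ref{score}),
$|\wh\lambda-\lambda|\le3a^2\epsilon$ and $|1/\bar w-1|\le\delta$. For both parameters,
\begin{equation}\label{zz}
\|z_k\|\le c_\theta t_k^2,\qquad\|\wh z_k-z_k\|\le Cc_\theta\,\rho\epsilon\,t_k^2
\qquad\text{on }\Omega .
\end{equation}

For $\theta=\mu$, take $x_k=X_k/c_\mu$ and
$\epsilon^2=\M[\alpha]^2+\|\M[\alpha x]\|^2$, and define $\Omega$ and $t_k$ as before.
Then (\ref{rem}) and (\ref{zz}) follow at once from
$R_\mu=(1/\bar w-1)\M[\alpha X]$ and $\wh z_k=(X_k-m)/\bar w$.

\medskip\noindent\textit{Step 4: conclusion.}
By (\ref{rem}), the left side of (\ref{m1}) is at most
$\Pr(\Omega^c)+C\sqrt n\,\rho E_p\epsilon^2\le C\rho/\sqrt n$.

Let $\Omega'=\{|\M[\alpha t^4]|\le1\}$. Since $|t^4|_\gamma\le C$, Lemma \ref{basic} gives
$\Pr(\Omega'^c)\le Cn^{1/\gamma-1}$, and $\M[wt^4]\le C$ on $\Omega'$. By Lemma \ref{lip}
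and (\ref{zz}), on $\Omega\cap\Omega'$,
\[
n\|\wh V(\wh z)-\wh V(z)\|_1\le Cc_\theta^2\,\rho L\epsilon ,
\]
and $E_p(L\epsilon)\le C/\sqrt n$ by the Cauchy-Schwarz inequality. The same argument
applies to $\wt V$. Finally, $|z|_{2\gamma}\le Cc_\theta$ by (\ref{zz}), so that
Proposition \ref{linear} gives (\ref{m2}) and (\ref{m3}). Its proof covers the trace as
well.
\end{proof}

\begin{proof} of Proposition \ref{ccgl}.\\
Take $\gamma=2$, and let $K_0$ be a bound for the $\|X_k\|$. Then $c_\mu\le K_0$,
$a_j\le K_0$, $b_j\le K_0/g_j$ and $\rho_j\le K_0^2/g_j$. By (A2),
$\sqrt N/n=O(n^{-1/2})$. The right sides of (\ref{m1}) and (\ref{m2}) are thus
$O(n^{-1/2})$, which proves the statements in probability.

By (A2) and (A3), $\bar w$ is bounded above and away from zero for every sample. Also,
$\wh\mu$ is a convex combination of the $Y_k$. For $\theta\in\{\mu,\lambda_j\}$, the
$\wh z_k$ are therefore uniformly bounded, whichever unit eigenvector $\wh v_j$ is
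chosen. By (\ref{forms}), $n\|\wh V(\wh z)-V(z)\|_2$ is then bounded by a constant, and
the truncation in (\ref{m2}) can be removed.
\end{proof}

\begin{proof} of Proposition \ref{growing}.\\
Expand $\|S_jX_k\|^2$ and $\|W_jX_k\|^2$ in the eigenfunctions. Minkowski's inequality
for $|\cdot|_{2\gamma}$ and (H2) give $a_j^2\le B^2\lambda_j$, $a_jb_j\le B^2\sigma_j$ and
$\rho_j\le B^2r_j$. The result follows from Proposition \ref{main}.
\end{proof}

\begin{proof} of Proposition \ref{lowHT}.\\
\textit{The design.} Let $\pi=n/N$, and let $\mathbb F$ be the field with
$M=\max(n,N/n)$ elements. Identify $U$ with $U_1\times U_2$, where $U_1$ and $U_2$ are
vector spaces over $\mathbb F_2$ with $N/n$ and $n$ elements, and $U_2\subset\mathbb F$.
Fix a linear surjection $\varphi:\mathbb F\to U_1$. Either $U_2=\mathbb F$ or $\varphi$ is
bijective, so $\varphi$ is nonzero on at least half of $U_2$. For $u\in\mathbb F$,
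consider the subspace
\[
H_u=\{(\varphi(ux_2),x_2):x_2\in U_2\}.
\]
A point $x=(x_1,x_2)$ with $x_2\ne0$ belongs to exactly $M\pi$ of the $H_u$. A nonzero
point with $x_2=0$ belongs to none.

Let $\zeta(x)=\pm1$ be signs, to be chosen later, defined for $x_2\ne0$. Put
$Z=\sum_{x_2\ne0}(2+\zeta(x))$, so that $3N/4\le Z\le3N$. Define a probability $\nu$ on
$U\setminus\{0\}$ by
\[
\nu(x)=\frac{2+\zeta(x)}{2Z}\quad\text{if }x_2\ne0,\qquad
\nu(x)=\frac{n}{2(N-n)}\quad\text{if }x_2=0 .
\]
With probability $1/3$, the sample is a uniformly chosen coset of $H_u$, with $u$ uniform
in $\mathbb F$. With probability $2/3$, we draw $x$ from $\nu$ and select $n/2$ of the
$N/2$ pairs $\{k,k+x\}$ by SRSWOR. Then $\pi_k=\pi$. Let
$\beta=(N-n)/(N-2)\in[1/2,1]$. For $x=k+l\ne0$,
\[
\frac{\pi_{kl}}{\pi}=\frac\pi3\,\mathbf 1_{\{x_2\ne0\}}
+\frac23\Big(\frac{n-2}{N-2}+\beta\nu(x)\Big).
\]
Hence $K_{kl}=N(\pi_{kl}/\pi-\pi)$ depends only on $x$, and it equals
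\[
K(x)=\frac{2\beta}{3}\big(N\nu(x)-2\big)\quad\text{if }x_2\ne0,\qquad
K(x)=\frac{2n}{3(N-2)}-\frac{4\beta}3\quad\text{if }x_2=0 .
\]
All these values lie in $[-4/3,0]$, so that $\Delta_{kl}\le0$ and (H1) holds with $D=2$.
On $\{x_2\ne0\}$, the values of $K$ for $\zeta=1$ and $\zeta=-1$ differ by
$2\beta N/(3Z)\ge1/9$. The map $y\mapsto y/(1+y/n)$ has derivative at least one on
$[-4/3,0]$. On this set we therefore have $K'(x)=k_0+k_1\zeta(x)$, with $k_1\ge1/18$.

\medskip\noindent\textit{The choice of signs.} Let $\chi$ be a nontrivial character of
$U_2$, and consider the real family $f_k=\chi(k_2)$. When $s$ is a coset of $H_u$,
formula (\ref{forms}) shows that $n\wh V(f)$ equals
\[
e_u=1-\pi+\frac1n\sum_{x\in H_u\setminus\{0\}}K'(x)\chi(x_2)
=1-\pi-\frac{k_0}{n}+\frac{k_1}{n}\sum_{x\in H_u\setminus\{0\}}\zeta(x)\chi(x_2).
\]
Take random signs $(\varsigma_u)$ with $\varsigma_{u+1}=-\varsigma_u$, independent across
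the pairs $\{u,u+1\}$. Put $\Phi(x)=\sum_u\varsigma_u\mathbf 1_{\{x\in H_u\}}$. If
$\varphi(x_2)\ne0$, then $x$ cannot belong to both $H_u$ and $H_{u+1}$. For these points,
of which there are at least $N/2$, $\Phi(x)$ is a sum of $M\pi$ independent signs.
H\"older's inequality gives
\[
E|\Phi(x)|\ge\frac{(E\Phi(x)^2)^{3/2}}{(E\Phi(x)^4)^{1/2}}\ge\sqrt{M\pi/3}.
\]
We can thus fix the $\varsigma_u$ so that
$\sum_{x_2\ne0}|\Phi(x)|\ge(N/2)\sqrt{M\pi/3}$. Choose $\zeta(x)$ so that
$\zeta(x)\chi(x_2)\Phi(x)=|\Phi(x)|$. Since $\sum_u\varsigma_u=0$,
\begin{equation}\label{disc}
\frac1M\sum_u|e_u-nV(f)|\ge\frac1M\sum_u\varsigma_ue_u
=\frac{k_1}{Mn}\sum_{x_2\ne0}|\Phi(x)|\ge\frac{k_1}{2\sqrt{3M\pi}} .
\end{equation}
Note that $(M\pi)^{-1/2}=\min(1,\sqrt N/n)$, and that $|e_u|$ and $|nV(f)|$ are at most
$3$.

\medskip\noindent\textit{The populations.} Let $\chi'\ne\chi$ be another nontrivial
character of $U_2$, and let $v_1,v_2\in H$ be orthonormal. With the characters evaluated
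at $k_2$, take
\[
Y_k=2\sqrt{1+\chi}\,\chi'v_1+\chi v_2\quad\text{if }\theta\in\{\mu,\lambda_1\},\qquad
Y_k=2\chi'v_1+\chi\chi'v_2\quad\text{if }\theta=v_1 .
\]
In both cases $\|Y_k\|\le3$, $\mu=0$ and $\Gamma=4v_1\otimes v_1+v_2\otimes v_2$. We have
$\la z,v_2\ra=f$ for $\theta=\mu$, $z=4f$ for $\theta=\lambda_1$, and $z=\frac23fv_2$ for
$\theta=v_1$. A coset of $H_u$ contains each value of $k_2$ exactly once. For such a
sample, $\bar w=1$, $\wh\mu=\mu$ and $\wh\Gamma=\Gamma$, so that $\wh z=z$. The error
$n\|\wh V(\wh z)-V(z)\|_2$ is then at least $\frac49|e_u-nV(f)|$. Each $u$ is used with
probability $1/(3M)$, and (\ref{disc}) concludes the proof.
\end{proof}

\begin{proof} of Proposition \ref{lowrank}.\\
\textit{The population.} Split $U$ into $G$ groups of equal size, indexed by $(i,k)$ with
$1\le i\le4$ and $1\le k\le G/4$. Consider the following subsets of $\{1,\dots,d\}$:
\[
A_1=\{l<j\},\qquad A_2=\{l\le j\},\qquad A_3=\{l\ge j\},\qquad A_4=\{l>j\}.
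\]
Let $(\varepsilon_{kl})$ consist of $d$ nonconstant columns of the Sylvester-Hadamard
matrix of order $G/4$. These columns are orthogonal and have sum zero. Given orthonormal
$v_1,\dots,v_d$, assign to all units of group $(i,k)$ the curve
\[
y_{ik}=\sqrt2\sum_{l\in A_i}\varepsilon_{kl}\sqrt{\lambda_l}\,v_l .
\]
Each $l$ belongs to exactly two of the $A_i$. Hence $\mu=0$ and
$\Gamma=\sum_l\lambda_lv_l\otimes v_l$.

\medskip\noindent\textit{The design.} Let $\nu=n/G^2$ and $\omega=(N-n)/(N-1)\ge1/2$. With
probability $1-\omega/\nu$, allocate $\nu G$ units to each group. Otherwise, choose a group
and a sign $\varsigma$ uniformly. Allocate $\nu G+\varsigma\nu(G-1)$ units to the chosen
group and $\nu G-\varsigma\nu$ to each of the others, which is possible because $N\ge2n$.
Then sample independently by SRSWOR within the groups.

The group counts are exchangeable and sum to $n$. Each has variance
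$(\omega/\nu)\nu^2(G-1)=\omega\nu(G-1)$, which is the hypergeometric variance. Their first
two moments, and hence all the $\pi_k$ and $\pi_{kl}$, are thus those of SRSWOR. Each pair
$(i,\varsigma)$ occurs with probability $\omega/(8\nu)\ge G^2/(16n)$.

Let $y$ be the curve of the chosen group, $\tau=1/G$ and $t=\varsigma\tau$. The empirical
distribution of the sample is $1-t$ times that of the population plus a mass $t$ at $y$.
Therefore
\[
\wh\mu=ty,\qquad\wh\Gamma=(1-t)(\Gamma+t\,y\otimes y),\qquad\wh\lambda_j=(1-t)x,
\]
where $x$ is the $j$th eigenvalue of $\Gamma+t\,y\otimes y$. By interlacing,
$\lambda_{j+1}\le x\le\lambda_{j-1}$. Put
\[
\Sigma_+=\sum_{l<j}\frac{\lambda_l}{\lambda_l-\lambda_j},\qquad
\Sigma_-=\sum_{l>j}\frac{\lambda_l}{\lambda_j-\lambda_l},\qquad
\Sigma=\max(\Sigma_+,\Sigma_-).
\]
As $j>1$, we have $\Sigma\ge1$. Since $\lambda_j/g_j\le1+\Sigma$, we get $r_j\le4\Sigma$.

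\medskip\noindent\textit{Part (a).} Take $(i,\varsigma)=(2,1)$ if $\Sigma=\Sigma_+$, and
$(i,\varsigma)=(3,-1)$ otherwise. Only the block $A_i$ is perturbed, and interlacing in
this block shows that $x$ lies strictly between $\lambda_j$ and $\lambda_{j-\varsigma}$.
It solves the secular equation $2t\sum_{l\in A_i}\lambda_l/(x-\lambda_l)=1$. Writing
$x=\lambda_j(1+u)$, we obtain
\[
\frac{2t}{u}=1+2\tau\sum_{l\in A_i\setminus\{j\}}\frac{\lambda_l}{|x-\lambda_l|}
\ge1+2\tau\Sigma .
\]
The linear term is $\M[\alpha z]=t(\la y,v_j\ra^2-\lambda_j)=t\lambda_j$, so that
$R_{\lambda_j}=\lambda_j((1-t)u-2t)$. Consequently,
\[
\frac{|R_{\lambda_j}|}{\tau\lambda_j}\ge2-\frac{2(1+\tau)}{1+2\tau\Sigma}
\ge\frac{2\tau\Sigma}{1+2\tau\Sigma}\ge\frac14\min(1,\tau r_j).
\]

\medskip\noindent\textit{Part (b).} Now $2\tau\Sigma>1$. Take $(i,\varsigma)=(1,-1)$ if
$\Sigma=\Sigma_+$, and $(i,\varsigma)=(4,1)$ otherwise. Then $y\perp v_j$, so that $v_j$
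remains an eigenvector of $\Gamma+t\,y\otimes y$ for $\lambda_j$. The vector $f=S_jy$ lies
in the block $A_i$, and
\[
\la(\Gamma+t\,y\otimes y-\lambda_j)f,f\ra=2\varsigma\Sigma(2\tau\Sigma-1).
\]
If $\varsigma=1$, the block $A_4$ therefore has an eigenvalue above $\lambda_j$, and
$x>\lambda_j$. If $\varsigma=-1$, the block $A_1$ has an eigenvalue below $\lambda_j$, and
$x<\lambda_j$. In both cases $\wh v_j\perp v_j$.

It remains to bound the error of the variance estimators, and we may assume that
$\wh\lambda_j$ is simple. We have $V(z)v_j=0$, because all the $z_k$ are orthogonal to
$v_j$. On the other hand, $\M[w\wh z]=0$, so that (\ref{srs}) applies, and
$\wh S_jv_j=v_j/((1-t)(x-\lambda_j))$. Hence both $n\la\wh V(\wh z)v_j,v_j\ra$ and
$n\la\wt V(\wh z)v_j,v_j\ra$ are at least
\begin{equation}\label{last}
\frac{\M\big[w\,\la\wh X,\wh v_j\ra^2\la\wh X,v_j\ra^2\big]}{2(1-t)^2(x-\lambda_j)^2}.
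\end{equation}
The groups with first index $2$ have total weight $(1-t)/4$, and so do those with first
index $3$. On all of them $\la\wh X,v_j\ra^2=2\lambda_j$. For a given first index $i'$, the
curves $y_{i'k}$ have mean zero. The average of $\la\wh X,\wh v_j\ra^2$ over these groups is
thus at least $2\sum_{l\in A_{i'}}\lambda_l\la\wh v_j,v_l\ra^2$. Summing over $i'=2,3$, we
see that the numerator of (\ref{last}) is at least
$(1-t)\lambda_j\la\Gamma\wh v_j,\wh v_j\ra$. By the Cauchy-Schwarz inequality and $d<G/4$,
\[
x=\la\Gamma\wh v_j,\wh v_j\ra+t\la y,\wh v_j\ra^2
\le(1+2d\tau)\la\Gamma\wh v_j,\wh v_j\ra\le\tfrac32\la\Gamma\wh v_j,\wh v_j\ra .
\]
Since $1-t\le4/3$, the quantity (\ref{last}) is at least
$\lambda_jx/(4(x-\lambda_j)^2)$. This function of $x$ increases on $(0,\lambda_j)$ and
decreases on $(\lambda_j,\infty)$. As $\lambda_{j+1}\le x\le\lambda_{j-1}$, the result
follows.
\end{proof}

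\section*{References}
\begin{description}

\item Boistard, H., Lopuha\"a, H.P. and Ruiz-Gazen, A. (2012). Approximation of rejective
sampling inclusion probabilities and application to high order correlations.
\textit{Electron. J. Statist.}, \textbf{6}, 1967-1983.

\item Breidt, F.J. and Opsomer, J.D. (2000). Local polynomial regression estimators in
survey sampling. \textit{Ann. Statist.}, \textbf{28}, 1026-1053.

\item Cardot, H., Chaouch, M., Goga, C. and Labru\`ere, C. (2010). Properties of
design-based functional principal components analysis. \textit{J. Statist. Plann.
Inference}, \textbf{140}, 75-91. arXiv:0807.0169.

\item Cardot, H. and Josserand, E. (2011). Horvitz-Thompson estimators for functional data:
asymptotic confidence bands and optimal allocation for stratified sampling.
\textit{Biometrika}, \textbf{98}, 107-118.

\item Carter, J.L. and Wegman, M.N. (1979). Universal classes of hash functions.
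\textit{J. Comput. System Sci.}, \textbf{18}, 143-154.

\item Chen, J. (2026). Low-order inclusion probabilities do not determine asymptotic
normality. arXiv:2610.09168.

\item Dagdoug, M. and Haziza, D. (2026). A debiased machine learning single-imputation
framework for item nonresponse in surveys. arXiv:2611.01485.

\item Deville, J.C. (1999). Variance estimation for complex statistics and estimators:
linearization and residual techniques. \textit{Survey Methodology}, \textbf{25}, 193-203.

\item Frieze, A. and Kannan, R. (1999). Quick approximation to matrices and applications.
\textit{Combinatorica}, \textbf{19}, 175-220.

\item Jirak, M. and Wahl, M. (2023). Relative perturbation bounds with applications to
empirical covariance operators. \textit{Adv. Math.}, \textbf{412}, 108808. arXiv:1802.02869.

\item Jirak, M. and Wahl, M. (2024). Quantitative limit theorems and bootstrap
approximations for empirical spectral projectors. \textit{Probab. Theory Related Fields},
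\textbf{190}. arXiv:2208.12871.

\item Mas, A. and Ruymgaart, F. (2015). High-dimensional principal projections.
\textit{Complex Anal. Oper. Theory}, \textbf{9}, 35-63.

\item Wahl, M. (2019). On the perturbation series for eigenvalues and eigenprojections.
arXiv:1910.08460.

\end{description}

\end{document}
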